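\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\ka}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of isometric liftings of high order]{A short construction of high order isometric liftings and dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Badea, M\"uller and Suciu that a Hilbert space operator $T$ with $\|T^n\|^2=O(n^m)$ has an expansive and analytic $(m+3)$-isometric lifting. The lifting is the forward shift on a sequence space with an explicit inner product, and the only tool is the Cauchy--Schwarz inequality. The same formula on two-sided sequences gives an invertible dilation.
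\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Hilbert spaces in this note are complex and of arbitrary dimension, and $\B(\ka)$ stands for the bounded operators on $\ka$. Consider $T\in\B(\h)$ and $S\in\B(\ka)$, where $\h$ is a closed subspace of $\ka$ with orthogonal projection $P_\h$. The operator $S$ is a \emph{lifting} of $T$ when $P_\h S=TP_\h$, or equivalently when $S^*h=T^*h$ for all $h\in\h$. It is a \emph{dilation} of $T$ when $P_\h S^nh=T^nh$ for all $h\in\h$ and $n\ge0$. Every lifting is a dilation.

For $m\ge1$, the operator $S$ is an \emph{$m$-isometry} if $\beta_m(S)=0$, where
$$
\beta_j(S)=\sum_{i=0}^j(-1)^{j-i}\binom{j}{i}S^{*i}S^i ;
$$
the standard reference is \cite{AS}. The $m$th forward difference of the sequence $\|S^nx\|^2$ is $\langle\beta_m(S)S^nx,S^nx\rangle$. Hence $S$ is an $m$-isometry exactly when, for each $x$, this sequence is a polynomial in $n$ of degree less than $m$. In that case Newton's formula gives $S^{*n}S^n=\sum_{j<m}\binom nj\beta_j(S)$, and so
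\begin{equation}\label{necessary}
\|T^n\|^2\le\|S^n\|^2=O(n^{m-1})
\end{equation}
whenever $S$ is a dilation of $T$.

Badea, M\"uller and Suciu \cite[Theorem 2.1]{BMS} proved a converse: if $\|T^n\|^2=O(n^m)$, then $T$ has an $(m+3)$-isometric lifting. Later work has lowered the order under further hypotheses, namely higher order concavity or convexity \cite{Bu,S1}, or slow growth of the powers \cite{S2}.

The lifting in \cite{BMS} is a weighted shift. The embedding of $\h$ into the space of the shift is supplied by M\"uller's model theorem \cite[Theorem 2.2]{M}, after a reduction to separable spaces. This embedding is the substance of the proof. For the shift with weights $(w_{n+1}/w_n)^{1/2}$, where $w_0=1$, it must have the form $h\mapsto(w_n^{-1/2}DT^{*n}h)_{n\ge0}$, and it is isometric only if $D$ solves the operator equation
$$
\sum_{n\ge0}w_n^{-1}\,T^nD^*DT^{*n}=I .
$$

In the proof below there is no equation to solve. We embed $\h$ as the zeroth coordinate of a sequence space and put $T$ into the inner product, whose matrix is
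\begin{equation}\label{gram}
\begin{pmatrix}
I&T&T^2&\cdots\\
T^*&w_1I&T&\cdots\\
T^{*2}&T^*&w_2I&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix},
\qquad w_n=1+c\,n^{m+2}.
\end{equation}
The first row makes the forward shift a lifting of $T$. The entries along each diagonal are polynomial in $n$, which makes the shift an $(m+3)$-isometry. For large $c$ the main diagonal dominates, which gives positivity.

The ingredients of \eqref{gram} are classical. For $c=0$ it is the Toeplitz matrix in Sz.-Nagy's proof of the unitary dilation theorem, and adding a constant to its diagonal leads to the $\rho$-dilations of Sz.-Nagy and Foia\c s; see \cite[Chapter I]{SFBK}. Norms made of a shift invariant term and a Dirichlet type term occur in the models of Richter \cite{R} and of Agler and Stankus \cite{AS}. Polynomial weights of degree $m+2$ are already used in \cite{BMS}. Our contribution is the observation that adding such a weight to the Toeplitz matrix proves the theorem directly.

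In the next section we construct the lifting and then the invertible dilation. None of the results cited above is used in the proofs.

\section{Liftings and dilations from an explicit inner product}

\subsection*{The lifting theorem}
As in \cite{BMS}, an operator $S\in\B(\ka)$ is \emph{expansive} when $S^*S\ge I$, and \emph{analytic} when the ranges of its powers have zero intersection.

\begin{theorem}[Badea--M\"uller--Suciu]\label{main}
Suppose that $T\in\B(\h)$ and that, for an integer $m\ge0$ and a constant $K\ge1$,
\begin{equation}\label{growth}
\|T^n\|\le Kn^{m/2},\qquad n\ge1.
\end{equation}
Then $T$ has a lifting which is $(m+3)$-isometric, expansive and analytic.
\end{theorem}

\begin{proof}
Fix $c\ge64K^2$ and put $w_n=1+cn^{m+2}$. Let $\ka$ be the Hilbert space of sequences $x=(x_n)_{n\ge0}$ in $\h$ with $\|x\|_w^2=\sum_n w_n\|x_n\|^2<\infty$. The forward shift $Sx=(0,x_0,x_1,\dots)$ is bounded on $\ka$, since $w_{n+1}/w_n\to1$. For $x,y\in\ka$ define
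\begin{equation}\label{form}
[x,y]=\langle x,y\rangle_w+B(x,y)+\overline{B(y,x)},
\qquad
B(x,y)=\sum_{j<k}\langle T^{k-j}x_k,y_j\rangle .
\end{equation}
For $0\le j<k$ we have $\|T^{k-j}\|\le Kk^{m/2}$. Also $\sum_{k\ge1}k^m/w_k\le2/c$ and $\sum_{j\ge0}1/w_j\le2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{estimate}
\begin{aligned}
\sum_{j<k}|\langle T^{k-j}x_k,y_j\rangle|
&\le K\sum_{k\ge1}k^{m/2}\|x_k\|\sum_{j\ge0}\|y_j\|\\
&\le\frac{2K}{\sqrt c}\,\|x\|_w\|y\|_w\le\frac14\,\|x\|_w\|y\|_w .
\end{aligned}
\end{equation}
Thus $B$ is well defined and $\frac12\|x\|_w^2\le[x,x]\le\frac32\|x\|_w^2$. So $[\cdot,\cdot]$ is an equivalent inner product on $\ka$, and we use it from now on.

Identify $h\in\h$ with $(h,0,0,\dots)$. Since $w_0=1$, formula \eqref{form} gives
\begin{equation}\label{row}
[x,h]=\sum_{k\ge0}\langle T^kx_k,h\rangle,\qquad x\in\ka,\ h\in\h.
\end{equation}
Taking $x\in\h$ shows that the identification is isometric. Replacing $x$ by $Sx$ shows that $[Sx,h]=[x,T^*h]$. Hence $S^*h=T^*h$, and $S$ is a lifting of $T$.

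The coefficient $T^{k-j}$ depends only on $k-j$, so $B(Sx,Sx)=B(x,x)$. Therefore
\begin{equation}\label{poly}
[S^nx,S^nx]=[x,x]+c\sum_{k}\bigl((k+n)^{m+2}-k^{m+2}\bigr)\|x_k\|^2 .
\end{equation}
This is a polynomial in $n$ of degree at most $m+2$, so $S$ is an $(m+3)$-isometry. Its value at $n=1$ is at least $[x,x]$, so $S$ is expansive. Finally, every sequence in $S^n\ka$ begins with $n$ zeros, so $S$ is analytic.
\end{proof}

The case $m=0$ is \cite[Corollary 2.5]{BMS}.

\begin{corollary}
If $\sup_n\|T^n\|<\infty$, then $T$ lifts to an expansive analytic $3$-isometry.
\end{corollary}

\begin{remark}
The lifting is minimal, because the subspaces $S^n\h$ span the finitely supported sequences, which are dense in $\ka$.

It also carries the commutant of $T$. If $AT=TA$, then $\widetilde Ax=(Ax_n)_{n\ge0}$ commutes with $S$, and \eqref{row} gives $[\widetilde Ax,h]=[x,A^*h]$. Thus $\widetilde A$ is a lifting of $A$. With $\delta=4K/\sqrt c$, estimate \eqref{estimate} yields
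$$
\|\widetilde A\|^2\le\frac{1+\delta}{1-\delta}\,\|A\|^2 .
$$
So $A\mapsto\widetilde A$ is a unital homomorphism whose norm tends to $1$ as $c\to\infty$. A commutant lifting of this kind for $2$-isometries, under a stronger growth restriction, was obtained by Suciu \cite[Section 3]{S2} with a fixed point argument.
\end{remark}

\begin{remark}
Two related results are not reproved here. Our lifting is similar to the weighted shift on $(\ka,\|\cdot\|_w)$, so it gives a von Neumann type inequality with respect to that shift only up to a constant; compare \cite[Theorem 2.6]{BMS}. Also, the order $m+3$ is not optimal for $m=0$: Suciu \cite[Corollary 2.6]{S2} has shown that power bounded operators have $2$-isometric liftings.
\end{remark}

\subsection*{Invertible dilations}
When $m$ is even, the weight $w_n$ is positive on all of $\Z$, and formula \eqref{form} can be applied to two-sided sequences.

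\begin{theorem}\label{bilateral}
If $T\in\B(\h)$ satisfies \eqref{growth} with $m$ even, then $T$ has an invertible $(m+3)$-isometric dilation.
\end{theorem}

\begin{proof}
Take $c=2^{m+9}K^2$, and define $w_n$, $\ka$, $S$ and \eqref{form} as before, with all indices running over $\Z$. The shift $S$ is bounded and invertible, since $w_{n+1}/w_n\to1$ as $|n|\to\infty$.

Put $u_0=0$ and $u_n=|n|^{m/2}$ for $n\ne0$. For $j<k$ we have $k-j\le2\max(|j|,|k|)$, and hence
$$
\|T^{k-j}\|\le2^{m/2}K(u_j+u_k).
$$
Moreover $\sum_nu_n^2/w_n\le4/c$ and $\sum_n1/w_n\le2$. Applying the Cauchy--Schwarz inequality to the terms with $u_j$ and with $u_k$ separately, we get
$$
\sum_{j<k}|\langle T^{k-j}x_k,y_j\rangle|
\le2\cdot2^{m/2}K\sqrt{8/c}\;\|x\|_w\|y\|_w=\frac14\,\|x\|_w\|y\|_w .
$$
So $[\cdot,\cdot]$ is again an equivalent inner product. Identity \eqref{poly} still holds, and it shows that $S$ is an $(m+3)$-isometry. For $h,h'\in\h$, placed in the zeroth coordinate, \eqref{form} gives
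$$
[S^nh,h']=\langle T^nh,h'\rangle,\qquad n\ge0.
$$
Thus $\h$ is embedded isometrically and $S$ is a dilation of $T$.
\end{proof}

We recover the characterizations in \cite[Corollary 2.4 and Theorem 2.7]{BMS}.

\begin{corollary}
Each of the following properties of $T\in\B(\h)$ implies the other two:
\begin{itemize}
\item[(i)] $\|T^n\|^2=O(n^p)$ for some integer $p\ge0$;
\item[(ii)] some lifting of $T$ is an $m$-isometry, for some $m\ge1$;
\item[(iii)] some dilation of $T$ is an invertible $m$-isometry, for some odd $m\ge3$.
\end{itemize}
For power bounded $T$, one can take $m=3$ in {\rm(ii)} and {\rm(iii)}.
\end{corollary}

\begin{proof}
By \eqref{necessary}, both (ii) and (iii) imply (i). If (i) holds, we may assume that $p$ is even. Then Theorems \ref{main} and \ref{bilateral} give (ii) and (iii) with $m=p+3$. Power bounded operators correspond to $p=0$.
\end{proof}

\end{document}
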